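\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{pr}{Proposition}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf The little $-1$ Jacobi polynomials from a parity argument}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short self-contained proof of the theorem of Vinet and Zhedanov on the
little $-1$ Jacobi polynomials. Both the orthogonality and the explicit recurrence
relation follow from the fact that the weight function becomes even when multiplied
by $1-x$, together with one integration of an exact derivative. We also prove the limit
from the little $q$-Jacobi polynomials, the hypergeometric expression, the
Dunkl-classical property and the Askey-Wilson algebra relations for $q=-1$.
\end{abstract}

\section{Introduction}

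Each family of monic polynomials in the Askey scheme \cite{KLS} solves two spectral
problems. One is the recurrence relation
\begin{equation}\label{rec}
xP_n(x)=P_{n+1}(x)+b_nP_n(x)+u_nP_{n-1}(x),\qquad P_{-1}=0,\quad P_0=1,
\end{equation}
and the other is an eigenvalue equation $LP_n=\lambda_nP_n$ in the variable $x$.
Bannai and Ito \cite{BI} found a finite family with this ``classical'' property at
$q=-1$. Vinet and Zhedanov \cite{VZ} found an infinite one, the little $-1$ Jacobi
polynomials, for which $L$ is the Dunkl-type operator
\begin{equation}\label{L0}
L_0=2(1-x)\partial_xR+(\alpha+\beta+1-\alpha x^{-1})(1-R),\qquad Rf(x)=f(-x).
\end{equation}
Their main result says that, for $\alpha,\beta>-1$, the polynomial eigenfunctions of
$L_0$ are limits of little $q$-Jacobi polynomials and are sums of two Gauss
hypergeometric functions. They are orthogonal on $[-1,1]$ with respect to
\begin{equation}\label{w}
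w(x)=\kappa\,|x|^{\alpha}(1-x^2)^{(\beta-1)/2}(1+x),\qquad
\kappa=\frac{\Gamma(\frac{\alpha+\beta}{2}+1)}
{\Gamma(\frac{\alpha+1}{2})\Gamma(\frac{\beta+1}{2})},
\end{equation}
and satisfy \eqref{rec} with explicit coefficients. Furthermore, they are
Dunkl-classical and they realize the Askey-Wilson algebra for $q=-1$.

The proof in \cite{VZ} takes the recurrence relation, the moments and the difference
equation of the little $q$-Jacobi polynomials as known, and passes to the limit.
Other proofs of parts of the result are of three kinds. The first reduces the problem
to the ordinary Jacobi polynomials by a quadratic substitution and a Christoffel or
Geronimus transformation \cite{CC,VZbig}; a general theory of this type was recently
developed in \cite{Cas,CG}. The second derives the recurrence relation from
representations of the anticommutator algebra \cite{TVZ}. The third, which is the
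shortest we know, rests on the symmetry of $L_0$. In \cite{VZB} the weight is
obtained from the formal adjoint of $L_0$ and a Pearson equation. In \cite{Zh} the
symmetry is reduced to a doubly indexed system of relations for the moments, $u_n$ is
found as a sum of three rational expressions, and the weight is quoted from \cite{VZ}.

Here we also prove that $L_0$ is symmetric, but we need neither adjoints nor moments.
We use the fact that
\[
(1-x)\,w(x)\quad\mbox{is an even function.}
\]
With the Leibniz rule, this reduces the symmetry to the integration of one exact
derivative (Section~3). The same fact shows that multiplication by $1+x$ is the sum of
two orthogonal projections. The recurrence relation then appears already factorized,
with nothing to compute beyond the coefficient of $x^{n-1}$ in $P_n$ (Section~4).
The simplification lies in these two steps. The second one has a matrix counterpart in
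\cite{DVZ}, where the Jacobi matrix is written as a sum of two block-diagonal
involutions built from polynomials orthogonal on the unit circle. In our argument the
projections are defined directly on monomials and the circle plays no role.

Propositions 1--6 below together give the full result described above, for all
$\alpha,\beta>-1$. Their proofs assume no property of the little $q$-Jacobi, Jacobi or
generalized Gegenbauer polynomials other than their definitions. We do not discuss the
raising operator or the Schr\"odinger operator that are also considered in \cite{VZ}.

\section{Eigenfunctions of $L_0$ and the limit $q\to-1$}

On functions of definite parity the operator \eqref{L0} is an ordinary differential
operator:
\begin{equation}\label{par}
L_0f=\begin{cases}
2(1-x)f', & f \mbox{ even},\\
-2(1-x)f'+2(\alpha+\beta+1-\alpha x^{-1})f, & f \mbox{ odd}.
\end{cases}
\end{equation}
Put $[n]=n$ for even $n$ and $[n]=n+\alpha$ for odd $n$. Then
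$L_0x^n=\lambda_nx^n+\eta_nx^{n-1}$, where
\begin{equation}\label{lam}
\lambda_n=\begin{cases}-2n, & n \mbox{ even},\\
2(n+\alpha+\beta+1), & n \mbox{ odd},\end{cases}
\qquad \eta_n=2(-1)^n[n].
\end{equation}
Since $\alpha,\beta>-1$, the $\lambda_n$ are distinct and $\eta_n\ne0$ for $n\ge1$.
We solve the eigenvalue problem in the monomial basis, as in \cite{VZ,Zh}. A polynomial
$\sum a_kx^k$ has eigenvalue $\lambda_n$ if and only if
\begin{equation}\label{coef}
\eta_{k+1}a_{k+1}=(\lambda_n-\lambda_k)a_k,\qquad k=0,1,2,\dots
\end{equation}
Hence there is exactly one monic solution $P_n$, and it has degree $n$. Taking $k=n-1$
we find
\begin{equation}\label{t}
P_n(x)=x^n-t_nx^{n-1}+\dots,\qquad t_n=\frac{[n]}{2n+\alpha+\beta}\quad(n\ge1),
\qquad t_0=0.
\end{equation}
With $A=\lambda_n/4$, $B=1+(\alpha+\beta)/2-A$ and $C=(\alpha+1)/2$, relation
\eqref{coef} reads
\[
a_{2j+1}=-\frac{j+A}{j+C}\,a_{2j},\qquad a_{2j+2}=-\frac{j+B}{j+1}\,a_{2j+1}.
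\]
Collecting the even and the odd powers, we obtain

\begin{pr}
For each $n\ge0$ the equation $L_0P_n=\lambda_nP_n$ has a unique monic polynomial
solution. It has degree $n$ and is given by
\begin{equation}\label{hyp}
P_n(x)=P_n(0)\left[{}_2F_1\Bigl({A,\,B\atop C};x^2\Bigr)
-\frac{A}{C}\,x\;{}_2F_1\Bigl({A+1,\,B\atop C+1};x^2\Bigr)\right],
\end{equation}
where $(A,B)=(-\frac n2,\frac{n+\alpha+\beta+2}{2})$ for even $n$ and
$(A,B)=(\frac{n+\alpha+\beta+1}{2},\frac{1-n}{2})$ for odd $n$.
\end{pr}

The monic little $q$-Jacobi polynomial of degree $n$ is by definition \cite{KLS} a
multiple of
\begin{equation}\label{lqJ}
\sum_{k=0}^n\frac{(q^{-n};q)_k(abq^{n+1};q)_k}{(aq;q)_k(q;q)_k}\,(qx)^k,
\qquad (z;q)_k=\prod_{j=0}^{k-1}(1-zq^j),
\end{equation}
and the associated difference operator is
\[
L_qf(x)=a(bq-x^{-1})\bigl(f(qx)-f(x)\bigr)+(1-x^{-1})\bigl(f(x/q)-f(x)\bigr).
\]

\begin{pr}
Let $q=-e^{\ve}$, $a=-e^{\ve\alpha}$, $b=-e^{\ve\beta}$ and $\ve\to0$. Then
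$\ve^{-1}L_qf\to L_0f$ for every polynomial $f$, and the monic little $q$-Jacobi
polynomial of degree $n$ tends to $P_n$.
\end{pr}

Indeed, $L_qx^k=\lambda_k(q)x^k+\eta_k(q)x^{k-1}$ with
\[
\lambda_k(q)=(q^{-k}-1)(1-abq^{k+1}),\qquad \eta_k(q)=(1-q^{-k})(1-aq^k).
\]
In each product one factor vanishes at $\ve=0$ and the other tends to $\pm2$. Expanding
the vanishing factor gives $\ve^{-1}\lambda_k(q)\to\lambda_k$ and
$\ve^{-1}\eta_k(q)\to\eta_k$, which is the first claim. For $k<n$, the ratio of the
coefficients of $x^{k+1}$ and $x^k$ in \eqref{lqJ} is
\[
\frac{q(1-q^{k-n})(1-abq^{n+k+1})}{(1-q^{k+1})(1-aq^{k+1})}
=\frac{\lambda_n(q)-\lambda_k(q)}{\eta_{k+1}(q)}.
\]
It tends to the nonzero ratio prescribed by \eqref{coef}, which proves the second claim.

The recurrence coefficients and the normalized moments of a monic orthogonal family are
polynomials in the coefficients of its members. Hence those of the little $q$-Jacobi
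polynomials converge to the ones found in the next two sections.

\section{Symmetry of $L_0$ and the orthogonality relation}

Write $\av{f}=\int_{-1}^1f(x)w(x)\,dx$. Euler's beta integral gives $\av{1}=1$. We claim
that for every {\it odd} polynomial $h$
\begin{equation}\label{key}
\av{(1-x)h}=0\qquad\mbox{and}\qquad\av{L_0h}=0.
\end{equation}
The first equality holds because the function
\[
v(x)=(1-x)w(x)=\kappa|x|^{\alpha}(1-x^2)^{(\beta+1)/2}
\]
is even. For the second, note that the odd part of $(\alpha+\beta+1-\alpha x^{-1})w$ is
\[
\kappa|x|^{\alpha}(1-x^2)^{(\beta-1)/2}\bigl((\alpha+\beta+1)x-\alpha x^{-1}\bigr)=-v'.
\]
By \eqref{par}, the even part of $wL_0h$ is therefore $-2(vh)'$, and
$\av{L_0h}=-4\int_0^1(vh)'\,dx$. This is zero, since $vh=O(x^{\alpha+1})$ at $x=0$ and
$v(1)=0$.

\begin{pr}
For all polynomials $f,g$ one has $\av{gL_0f}=\av{fL_0g}$. Consequently
$\av{P_nP_m}=0$ for $n\ne m$.
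\end{pr}

To prove this, we may assume that each of $f,g$ is even or odd. By \eqref{par},
\begin{equation}\label{leib}
gL_0f-fL_0g=\begin{cases}
\pm2(1-x)(f'g-fg'), & f,g \mbox{ of the same parity},\\
L_0(fg), & f \mbox{ odd},\ g \mbox{ even}.
\end{cases}
\end{equation}
In the first case $f'g-fg'$ is odd, and in the second $fg$ is odd. In both cases the
integral vanishes by \eqref{key}. Orthogonality follows because the $\lambda_n$ are
distinct.

The moments $c_n=\av{x^n}$ are a by-product. Taking $f=x^n$ and $g=1$ gives
$\lambda_nc_n+\eta_nc_{n-1}=0$, whence
\[
c_{2n-1}=c_{2n}=\frac{(\frac{\alpha+1}{2})_n}{(\frac{\alpha+\beta}{2}+1)_n},
\qquad n\ge1,
\]
where $(z)_n=z(z+1)\cdots(z+n-1)$.

\section{Two projections and the recurrence relation}

Let $E_n$ be the linear operator which fixes the monomials having the parity of $n$ and
multiplies the other monomials by $x$. It depends only on the parity of $n$, and clearly
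\begin{equation}\label{E}
E_n^2=E_n,\qquad E_n+E_{n+1}=1+x.
\end{equation}
The polynomial $E_nf$ has the parity of $n$, while $f-E_nf$ is $1-x$ times a polynomial
of the opposite parity. By the first equality in \eqref{key}, $E_n$ is thus an
{\it orthogonal} projection. In particular, $\av{gE_nf}=\av{fE_ng}$.

Let $n\ge1$. The operator $E_n$ preserves the space of polynomials of degree $\le n-2$.
Since $P_{n-1}$ is orthogonal to this space, so is $E_nP_{n-1}$. Moreover, $E_nP_{n-1}$
is monic of degree $n$ and has no term in $x^{n-1}$. In view of \eqref{t}, this forces
\begin{equation}\label{up}
E_nP_{n-1}=P_n+t_nP_{n-1}.
\end{equation}
Applying $E_n$ once more, we get
\begin{equation}\label{down}
E_nP_n=(1-t_n)E_nP_{n-1}=(1-t_n)(P_n+t_nP_{n-1}).
\end{equation}
The outer terms of \eqref{down} are also equal for $n=0$. Now add \eqref{down} to
\eqref{up} with $n$ replaced by $n+1$. By \eqref{E}, the left-hand side is $(1+x)P_n$,
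and we arrive at

\begin{pr}
The polynomials $P_n$ satisfy \eqref{rec} with
\begin{equation}\label{bu}
b_n=t_{n+1}-t_n,\qquad u_n=t_n(1-t_n).
\end{equation}
\end{pr}

Substituting \eqref{t} gives the coefficients in the form stated in \cite{VZ}. Namely,
$b_0=(\alpha+1)/(\alpha+\beta+2)$ and, for $n\ge1$,
\[
b_n=\frac{\beta+(-1)^n\alpha(2n+1+\alpha+\beta)}
{(2n+\alpha+\beta)(2n+2+\alpha+\beta)},\qquad
u_n=\frac{1}{(2n+\alpha+\beta)^2}\begin{cases}
n(n+\alpha+\beta), & n \mbox{ even},\\
(n+\alpha)(n+\beta), & n \mbox{ odd}.\end{cases}
\]
As $\av{P_n^2}=\av{xP_nP_{n-1}}=u_n\av{P_{n-1}^2}$, the norms are
$\av{P_n^2}=u_1\cdots u_n$.

The link with the symmetric Jacobi polynomials is contained in the same formulas. Put
$S_0=1$ and $S_n=E_nP_{n-1}$. Then $S_n$ has the parity of $n$ and is orthogonal to all
polynomials of degree $\le n-2$. Hence the $S_n$ are the monic orthogonal polynomials for
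the even part of $w$, that is, the generalized Gegenbauer polynomials. The sum formed
above is the Christoffel formula $(1+x)P_n=S_{n+1}+(1-t_n)S_n$.

\section{Action of the Dunkl operator}

The Dunkl operator $T=\partial_x+\frac{\alpha}{2x}(1-R)$ acts by $Tx^n=[n]x^{n-1}$
\cite{Dunkl}. Put $\rho=(\alpha+\beta+1)/2$ and $X=L_0/2-\rho$. Comparing the actions on
$x^n$, we see that
\begin{equation}\label{X}
X=-R\,(x\partial_x+\rho+T),\qquad XP_n=(-1)^{n+1}(n+\rho)P_n.
\end{equation}
The Dunkl intertwining operator $V$ is defined by $Vx^n=\sigma_nx^n$, where
$\sigma_n=n!/([1][2]\cdots[n])$. Let $J_n$ be the monic Jacobi polynomial with parameters
$(\xi,\xi+1)$, where $\xi=(\alpha+\beta-1)/2$.

\begin{pr}
Displaying the parameters, one has
\[
TP_n(x;\alpha,\beta)=[n]\,P_{n-1}(x;\alpha,\beta+2),\qquad
P_n(x;\alpha,\beta)=\sigma_n^{-1}VJ_n(x).
\]
\end{pr}

For the first formula, note that $TR=-RT$ and $Tx\partial_x=(x\partial_x+1)T$. Hence
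$TX=-\tilde XT$, where $\tilde X$ is \eqref{X} with $\rho+1$ in place of $\rho$, that
is, with $\beta+2$ in place of $\beta$. Thus $TP_n$ is an eigenfunction of $\tilde X$ of
degree $n-1$ with leading coefficient $[n]$, and Proposition~1 identifies it.

For the second, note that $V$ commutes with $R$ and $x\partial_x$, and that
$TV=V\partial_x$. Hence $XV=VX_0$, where $X_0$ is \eqref{X} for the parameters
$(0,\alpha+\beta)$. The corresponding weight \eqref{w} is a multiple of the Jacobi
weight $(1-x)^{\xi}(1+x)^{\xi+1}$. So for $\xi>-1$ Proposition~3 gives
\[
X_0J_n=(-1)^{n+1}(n+\rho)J_n.
\]
The coefficients of $J_n$ are rational in $\xi$, with common denominator
$(2\xi+n+2)_n$. The equation therefore persists for all $\xi>-3/2$, which covers our
range. Applying $V$ and Proposition~1 completes the proof.

\section{Anticommutation relations}

Let $Y$ be multiplication by $x$ and let $Z=(x-1)R$.

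\begin{pr}
On the space of polynomials,
\begin{equation}\label{AW}
XY+YX=Z-\alpha,\qquad YZ+ZY=0,\qquad ZX+XZ=Y+\beta,
\end{equation}
and $Y^2+Z^2=1$.
\end{pr}

The relations $YZ+ZY=0$ and $Z^2=1-x^2$ follow from $Rx=-xR$. Since
$Tx-xT=1+\alpha R$, formula \eqref{X} gives
\[
XY+YX=-R(x+1+\alpha R)=Z-\alpha.
\]
Finally, let $M=ZX+XZ$. As $Y$ anticommutes with $Z$,
\[
MY-YM=Z(XY+YX)-(XY+YX)Z=0.
\]
Hence $M$ is multiplication by the polynomial $M1$. From $X1=-\rho$ and
$Xx=(1+\rho)x-1-\alpha$ we get $M1=x+\beta$, as required.

Relations \eqref{AW} are those of the Askey-Wilson algebra $AW(3)$ \cite{Zhe} at $q=-1$,
and $Y^2+Z^2$ is the Casimir operator. In the basis $P_n$ the operator $X$ is diagonal by
\eqref{X}, and $Y$ is 3-diagonal by Proposition~4. The arXiv text of \cite{VZ} prints
$Z+\alpha$ in the first relation. This is a misprint, as one sees from
$(XY+YX)1=x-1-\alpha$.

\end{document}
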